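\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SO}{\mathsf{SO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The optimal order of positive curvature on $S^2\times S^2$]{The optimal order of positive curvature near the product metric on $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how positively curved a metric on $S^2\times S^2$ can be at distance $\varepsilon$ from a product of round spheres. For all small $\theta\geq0$, the best lower bound for the average curvature of two planes that are $\theta$ apart is of order $\theta^2\varepsilon^3+\varepsilon^4$, up to an arbitrarily small loss in the exponent of $\varepsilon$. The case $\theta=0$ concerns sectional curvature: the product metric has a deformation that is positive of fourth order, and none that is positive of lower order.
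\end{abstract}

\maketitle

\section{Introduction}

Let $g_0$ be a product of round metrics, of any radii, on $M=S^2\times S^2$. Give the Grassmannian of planes in each tangent space the distance induced by $g_0$. For a metric $g$ and $\theta\geq0$, set
\[
\min\sec^\theta_g:=\min\big\{\tfrac12\big(\sec_g(\sigma)+\sec_g(\sigma')\big):\sigma,\sigma'\subset T_pM,\ p\in M,\ \dist(\sigma,\sigma')\geq\theta\big\}.
\]
For $\theta=0$, this is the minimum of the sectional curvature. Bettiol~\cite{bettiol} proved that, for each $\theta>0$, there are metrics with $\sec^\theta>0$ arbitrarily close to the standard product. His metrics have some negative sectional curvature.

The case $\theta=0$ is the Hopf problem. It was solved by Brendle and Hung~\cite{bh}, who obtained $\sec>0$ by perturbing a Cheeger deformation at a definite distance from $g_0$. Other constructions of this kind appear in \cite{cgs,fw,lp}. Burago and Qiu~\cite{bq} then found positively curved metrics that converge to the product of unit spheres, and left open whether a real-analytic deformation can do this. In the other direction, it has been known since Berger~\cite{berger} that no deformation of a product is positive of first order; see also \cite{bds,strake}.

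This leaves the question of \emph{how much} positivity is available near $g_0$, which is measured by
\[
m_k(\varepsilon,\theta):=\sup\big\{\min\sec^\theta_g:\|g-g_0\|_{C^k}\leq\varepsilon\big\}.
\]
The results of \cite{bettiol,bq} say that $m_k(\varepsilon,\theta)>0$. We find its order of magnitude, uniformly down to $\theta=0$.

\begin{thm}
There exists $\theta_0>0$ with the following properties.
\begin{itemize}
\item[(i)] For every $k\geq2$, there are $c,\varepsilon_0>0$ such that
\[
m_k(\varepsilon,\theta)\geq c\,(\theta^2\varepsilon^3+\varepsilon^4),\qquad 0<\varepsilon\leq\varepsilon_0,\quad 0\leq\theta\leq\theta_0.
\]
Moreover, there is a path $g_t$ starting at $g_0$, whose inverse is a polynomial of degree four in $t$, with $\sec_{g_t}\geq c\,t^4$ for small $t>0$.
\item[(ii)] For every $\delta>0$, there are $k$ and $\varepsilon_0>0$ such that
\[
m_k(\varepsilon,\theta)\leq\varepsilon^{-\delta}(\theta^2\varepsilon^3+\varepsilon^4),\qquad 0<\varepsilon\leq\varepsilon_0,\quad 0\leq\theta\leq\theta_0.
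\]
\end{itemize}
\end{thm}

In particular, the lowest order at which a smooth deformation of $g_0$ can acquire $\sec^\theta>0$ is exactly three if $0<\theta\leq\theta_0$, and exactly four if $\theta=0$. Part (ii) applies to all nearby metrics, not only to those on a given path.

The term $\theta^2\varepsilon^3$ in (i) comes from a quantitative version of the argument in \cite{bettiol}. For the term $\varepsilon^4$, we use two ideas from recent work. One, from \cite{bh}, is to minimize curvature over planes transverse to the flat ones. The other, due to Fang and Wu~\cite{fw}, is to obtain a second variation that is positive except on a circle of flats, and then remove that circle by making the axis of each flat drift. The drift in \cite{fw} occurs along both factors, which costs too much curvature near $g_0$. We construct metrics with $\sec\geq0$ whose flats drift along only one factor (Proposition~\ref{prop:first}), and this is what allows order four. As in \cite{lp}, we work with inverse metrics.

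For (ii), we show that positivity forces $g$ to be, in a suitable sense, nearly invariant under the two antipodal maps. Synge's Theorem on $\R P^2\times\R P^2$ then gives the bound.

Section~\ref{sec:prelim} collects the variation formulas. The two steps of the construction are in Sections~\ref{sec:first} and~\ref{sec:second}. Part (ii) is proved in Section~\ref{sec:upper}, and Section~\ref{sec:remarks} contains some remarks.

\section{Curvature near mixed planes}\label{sec:prelim}

\subsection{Cometrics}
Write points of $M$ as pairs $(x,y)$ of unit vectors in $\R^3$, and covectors as $\alpha+\beta$, with $\alpha\perp x$ and $\beta\perp y$. Set
\[
\xi=x\times\alpha,\qquad\eta=y\times\beta.
\]
If $K_v(x)=v\times x$ is the rotation field with axis $v$, then $\alpha(K_v)=\langle\xi,v\rangle$. We regard a \emph{cometric} $G=g^{-1}$, and any variation $h$ of it, as a fiberwise quadratic function on $T^*M$, and write $h(p,q)$ for the associated bilinear form. After scaling,
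\[
G_0=|\xi|^2+\kappa|\eta|^2,\qquad\kappa>0.
\]
Let $h=h^{20}+h^{11}+h^{02}$ be the decomposition by degrees in $(\alpha,\beta)$, and put $k_G(p,q)=R(p^\sharp,q^\sharp,q^\sharp,p^\sharp)$.

\subsection{Reduced curvature}
Let $Z=\{(\alpha,\beta):|\xi|=|\eta|=1\}$, and let $J$ be the rotation by $\pi/2$ in each factor. The pairs
\begin{equation}\label{eq:tilt}
(\alpha+\nu_2J\beta,\ \beta+\nu_1J\alpha),\qquad(\alpha,\beta)\in Z,\quad|\nu|\leq\nu_0,
\end{equation}
span all planes in a neighborhood of the mixed planes, and on them $k_{G_0}$ is a positive-definite quadratic form in $\nu$. Hence, for $G$ close to $G_0$ in $C^2$, the function $k_G$ is strictly convex in $\nu$ and has a unique minimum, at a small value of $\nu$. Denote the minimum value by $\Phi(G)(\alpha,\beta)$. It depends smoothly on $(\alpha,\beta)$ and on the $2$-jet of $G$, and we extend it homogeneously with bidegree $(2,2)$. The curvature of planes outside this neighborhood stays above a positive constant, so only $\Phi(G)$ matters. Write
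\[
\Phi(G_0+h)=\Phi_1(h)+\Phi_2(h)+\Phi_3(h)+O(|h|^4)
\]
for the Taylor expansion, and $\Phi_2(\cdot,\cdot)$, $\Phi_3(\cdot,\cdot,\cdot)$ for the polarizations.

\subsection{First variation}
The formula below is that of Strake~\cite{strake}, written for cometrics.

\begin{proposition}\label{prop:flat}
Let $p,q$ be independent covector fields along $f\colon\R^2\to M$. Suppose that, for all constants $a',b'$, the restriction of $a'p+b'q$ to each line with velocity $(a',b')$ is a trajectory of the geodesic flow of $G$. Then $k_G(p,q)=0$, the pair $(p,q)$ is a critical point of $k_G$ on $T^*M\oplus T^*M$, and
\begin{equation}\label{eq:first}
\tfrac{d}{ds}k_{G+sh}(p,q)\big|_{s=0}=\tfrac12\partial_a^2\,h(q,q)-\partial_a\partial_b\,h(p,q)+\tfrac12\partial_b^2\,h(p,p).
\end{equation}
\end{proposition}

\begin{proof}
As $f$ maps lines to geodesics, it is totally geodesic, and $X=\partial_af=p^\sharp$ and $Y=\partial_bf=q^\sharp$ are parallel. So $R(X,Y)X=R(X,Y)Y=0$ along $f$, and the second Bianchi identity gives $(\nabla R)(X,Y,Y,X)=0$. This proves the first two claims. By the Gauss equation, the first variation is that of the intrinsic curvature of the flat surface $f$. The metric varies by $-h$, with indices lowered, and \eqref{eq:first} follows.
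\end{proof}

If $p\wedge q=\alpha\wedge\beta$ here, then the minimum in \eqref{eq:tilt} is attained at $\nu=0$. Thus $\Phi(G)$ vanishes to second order at $(\alpha,\beta)$, and $d\Phi_G(h)$ is given there by \eqref{eq:first}. This applies to every product cometric $B$ near $G_0$. If $\D_1,\D_2$ denote differentiation along the geodesic flows of its factors, we get $\Phi(B)=0$ and
\begin{equation}\label{eq:L}
d\Phi_B(h)=\tfrac12\big(\D_1^2h^{02}-\D_1\D_2h^{11}+\D_2^2h^{20}\big).
\end{equation}
Note that $\D_1\xi=0$ if the first factor is round, and $\D_2\eta=0$ if the second is. Unless stated otherwise, $\D_i$ refers to $G_0$.

\subsection{Second variation}
Given vector fields $\omega_\eta$ on the first factor that depend linearly on $\eta\in\R^3$, set $h_\omega=2\alpha(\omega_\eta)$. The next expression also underlies the positivity criteria of \cite{cdr,tapp}.

\begin{proposition}\label{prop:conn}
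Let $B$ be a product near $G_0$ whose second factor is round and whose first factor has Gauss curvature $\kappa_1$. Put $b_\eta=\curl\omega_\eta$, and let primes denote $\D_1$, both with respect to $B$. If $\alpha$ is a $B$-unit covector, then
\begin{equation}\label{eq:conn}
\Phi(B+sh_\omega)=s^2\Big(\tfrac14b_\eta^2-\tfrac1{4\kappa_1}(b_\eta')^2-\tfrac12\big(|\omega_\eta|^2\big)''\Big)+O(s^3).
\end{equation}
\end{proposition}

\begin{proof}
The cometric $B+sh_\omega+s^2|\omega_\eta|^2$ defines a connection metric over the first factor, with totally geodesic fibers. Let $X,X^\perp$ be the horizontal lifts of $\alpha^\sharp,J\alpha^\sharp$, and let $V$ be the vertical vector dual to $\beta$. The O'Neill tensor satisfies $\langle A_XX^\perp,V\rangle=\pm\frac s2b_\eta+O(s^2)$. The Gray--O'Neill formulas \cite[9.28]{besse} give
\[
R(X,V,V,X)=\tfrac{s^2}4b_\eta^2+O(s^3),\qquad R(X,V,X^\perp,X)=\pm\tfrac s2b_\eta'+O(s^2),
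\]
and $R(X,V,V,V')=0$ for vertical $V'$. Minimizing over tilts of $V$ towards $X^\perp$ and of $X$ towards $V'$ yields $\frac{s^2}4\big(b_\eta^2-(b'_\eta)^2/\kappa_1\big)+O(s^3)$. The minimizing tilt is $O(s)$, so the parametrization \eqref{eq:tilt} gives the same leading term. Finally, subtract $s^2|\omega_\eta|^2$ using \eqref{eq:L}.
\end{proof}

For a $3\times3$ matrix $A$, let $h_A=2\langle\xi,A\eta\rangle$, which corresponds to $\omega_\eta=K_{A\eta}$. With $u=\langle A\eta,x\rangle$, we have $b_\eta=2u$, $|\omega_\eta|^2=|A\eta|^2-u^2$ and $u''=-u$. So $\Phi_2(h_A)=0$ by \eqref{eq:conn}. Let $w=w_1+w_2$ be any \emph{product variation}, i.e., $w_i$ is pulled back from the $i$th factor. By \eqref{eq:L}, $d\Phi_B(h_\omega)=0$ if the second factor of $B$ is round, and $d\Phi_B(h_A)=0$ if either factor is. Hence
\begin{equation}\label{eq:null}
\Phi_1(w)=\Phi_1(h_\omega)=0,\qquad\Phi_2(w_1,h_\omega)=0,\qquad\Phi_2(w+h_A)=0.
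\end{equation}

\section{First step: flats that drift along one factor}\label{sec:first}

Let $P$ be a symmetric matrix near $I$, and set
\[
Q=(\det P)^{1/2}P^{-1/2},\qquad\zeta=Q\eta,
\]
so that $(\det Q)\,Q^{-2}=P$. Consider the cometrics
\begin{equation}\label{eq:Gt}
G_t=\big\langle(I-tP)(\xi+t\zeta),\,\xi+t\zeta\big\rangle+\kappa|\eta|^2.
\end{equation}
In this section and the next, we normalize $|\xi|=|\zeta|=1$. Put $d=|\xi\times\zeta|$ and $W=\{d=0\}$. Rotations of the first factor act transitively on the values of $\xi$, so $W$ is a submanifold and $d$ is comparable to the distance to $W$. On $W$, we choose the sign of $\beta$ so that $\xi=\zeta=:v$.

\subsection{The Cheeger deformation}
For $P=I$, we have
\[
G_t=(1-t)^2|\xi|^2+\big(\kappa-t(1-t)^2\big)|\eta|^2+t(1-t)|\xi+\eta|^2.
\]
This is the Cheeger deformation, with parameter $t(1-t)$, of a round product under the diagonal $\SO(3)$-action. By the curvature formula of Cheeger and M\"uter \cite{cheeger,ziller}, $k_{G_t}(p,q)$ is at least the curvature term of that product plus $\frac14t^3(1-t)^3|\mu(p)\times\mu(q)|^2$, where $\mu=\xi+\eta$. On the pair \eqref{eq:tilt}, the cross product has length at least $d-C|\nu|$. Thus, for small $t>0$,
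\begin{equation}\label{eq:cheeger}
k_{G_t}(\alpha+\nu_2J\beta,\ \beta+\nu_1J\alpha)\geq c\,(|\nu|^2+t^3d^2).
\end{equation}
This already gives the first term in part (i) of the Theorem.

\begin{proposition}\label{prop:theta}
Let $P=I$ and $g_t=G_t^{-1}$. There are $c,c'>0$ such that, for small $t,\theta>0$ and $\lambda=c'\theta^2t^3$, the metric $e^{2\lambda\langle x,y\rangle^2}g_t$ has $\sec^\theta\geq c\,\theta^2t^3$.
\end{proposition}

\begin{proof}
Up to a factor close to $1$ that depends only on the point, the conformal change adds $-\lambda\tr_\sigma\hess\langle x,y\rangle^2+O(\lambda^2)$ to $\sec(\sigma)$. For $g_0$ and a mixed plane with Euclidean unit directions $X\perp x$ and $Y\perp y$,
\[
-\tr_\sigma\hess\langle x,y\rangle^2=2\big(\langle x,y\rangle^2-\langle X,y\rangle^2\big)+2\kappa\big(\langle x,y\rangle^2-\langle x,Y\rangle^2\big).
\]
This is at least $1$ if $|x\times y|\leq\frac12$. So, at such points, all planes have curvature at least $\lambda/2$.

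If $|x\times y|\geq\frac12$, then $d$ is comparable to the distance from $(\xi,\eta)$ to $(\pm n,\pm n)$, where $n$ is the unit normal to $x$ and $y$. By \eqref{eq:cheeger}, there is a plane $\sigma_0$ at $(x,y)$ with $\sec_{g_t}(\sigma)\geq ct^3\dist(\sigma,\sigma_0)^2$ for all $\sigma$. Of two planes that are $\theta$ apart, one is at least $\theta/2$ away from $\sigma_0$. The sum of their new curvatures is thus at least $c\theta^2t^3-C\lambda$, and it suffices to take $c'$ small.
\end{proof}

\subsection{Anisotropic deformations}

\begin{proposition}\label{prop:first}
For $P$ near $I$ and small $t>0$, we have $\Phi(G_t)\geq ct^3d^2$. Each point of $W$ lies on a flat as in Proposition~\ref{prop:flat}, along which $p\wedge q=\alpha\wedge\beta$ and
\[
(\xi,\zeta)(p)=(v,0),\quad(\xi,\zeta)(q)=(-tv,v),\quad\partial_av=-t\,Pv\times v,\quad\partial_bv=\partial_bx=0.
\]
\end{proposition}

\begin{proof}
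Put $T=I-tP$. The geodesic flow of $G_t$ rotates $(x,\xi)$ with angular velocity $T(\xi+t\zeta)$, and $(y,\eta)$ with angular velocity $tQT(\xi+t\zeta)+\kappa\eta$.

Starting from the given point of $W$, let $v(a)$ solve $\partial_av=Tv\times v$. Rotate $x(a)$ with angular velocity $Tv$. Let $c(a)\in\SO(3)$ have angular velocity $tQTv$, with $c(0)=I$, and put $\eta(a)=Q^{-1}v(a)$. Since $tPv=v-Tv$,
\[
Q(tQTv\times\eta)=t\det Q\,(Tv\times Q^{-1}\eta)=Tv\times tPv=Tv\times v=\partial_av.
\]
Hence $\eta(a)=c(a)\eta(0)$. Let $\gamma(b)$ be the rotation of $y$ with angular velocity $\kappa\eta(0)$, and set $f(a,b)=(x(a),c(a)\gamma(b))$. Define $p,q$ along $f$ as in the statement. The covector $a'p+b'q$ has $\xi+t\zeta=a'v$ and $\eta=b'\eta(a)$. So its restrictions to lines with velocity $(a',b')$ solve the geodesic equations above.

It follows that $\Phi(G_t)$ vanishes to second order on $W$. Moreover, $\Phi(G_t)=O(t^3)$ by \eqref{eq:null}, because each coefficient of $G_t$ is of the form $w+h_A$. Therefore $\Phi(G_t)/t^3$ is smooth in $(t,P,\alpha,\beta)$, also at $t=0$, and vanishes to second order on $W$. For $P=I$, it is at least $cd^2$ by \eqref{eq:cheeger}. By compactness, this bound persists for $P$ near $I$, with a smaller $c$.
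\end{proof}

\section{Second step: a deformation positive of fourth order}\label{sec:second}

Consider the matrix, the vector field on $S^2$, and the quadratic form
\[
S=\begin{pmatrix}0&1&1\\1&0&0\\1&0&0\end{pmatrix},\qquad\E(v)=Sv\times v,\qquad\varphi(v)=2v_3^2+v_2v_3.
\]
On the equator $v_3=0$, we have $\E v_2=v_1^2$, $\E v_3=v_2^2-v_1^2$ and $\E^2v_3=v_2(3v_1^2+v_2^2)$. So, on the equator,
\[
\E^2\varphi=4(\E v_3)^2+2\,\E v_2\,\E v_3+v_2\,\E^2v_3=2v_1^4-3v_1^2v_2^2+5v_2^4>0.
\]
We may thus fix $c_0,c_1>0$ such that
\begin{equation}\label{eq:drift}
\tfrac14v_3^2+\tfrac12c_0\,\E^2\varphi(v)\geq c_1\qquad\text{for all }v\in S^2.
\end{equation}
Fix $\tau>0$ so small that Proposition~\ref{prop:first} applies to $P=I+\tau S$. With $\ell=x_3$ and $u=\langle\zeta,x\rangle$, set
\[
h=h_0+th_1,\qquad h_0=2\ell\langle\xi,\zeta\rangle,\qquad h_1=2\ell|\zeta|^2-2u\,\zeta_3.
\]

\begin{proposition}\label{prop:second}
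If $s>0$ is a sufficiently small constant, then the cometrics
\[
G(t)=G_t+st^2h+c_0\tau^{-2}s^2t^2\varphi(\zeta)+s^2t^4\ell^2|\zeta|^2
\]
have $\sec\geq ct^4$ for all small $t>0$.
\end{proposition}

\begin{proof}
We expand $\Phi$ at $G_t$. Note that $u^2+u'^2=d^2$, $u''=-u$ and $\ell''=-\ell$. The variation $h_0$ is $h_\omega$ for $\omega_\eta=\ell K_\zeta$, which has
\[
\curl\omega_\eta=3u\ell-\zeta_3,\qquad|\omega_\eta|^2=\ell^2(|\zeta|^2-u^2).
\]

Along the flats of Proposition~\ref{prop:first}, we have $h(p,p)=h(q,q)=0$, and $h(p,q)=\ell$ does not depend on $b$. So $d\Phi_{G_t}(h)=0$ on $W$ for every $t$, by \eqref{eq:first}. At $t=0$, this function vanishes identically. By \eqref{eq:L}, \eqref{eq:conn} and \eqref{eq:null}, its $t$-derivative at $t=0$ is
\begin{align*}
2\Phi_2(h_Q,h_0)+\Phi_1(h_1)&=u(3u\ell-\zeta_3)-3u'(u\ell)'-\big(\ell(1-u^2)\big)''-\ell+u\zeta_3\\
&=u'(u\ell'-\ell u').
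\end{align*}
This is $O(d^2)$, and hence
\begin{equation}\label{eq:e1}
|d\Phi_{G_t}(h)|\leq C(td^2+t^2d).
\end{equation}

Next, $\varphi(\zeta)$ is a product variation, so $d\Phi_{G_t}(\varphi(\zeta))$ is divisible by $t^2$, by \eqref{eq:null}. On $W$, it equals $\frac12\partial_a^2\varphi(v)$, and $\partial_av=-t\tau\E(v)$. Therefore
\begin{equation}\label{eq:e2}
d\Phi_{G_t}(\varphi(\zeta))=t^2\big(\tfrac12\tau^2\,\E^2\varphi(\xi)+O(d)\big).
\end{equation}

Finally, $u=u'=0$ on $W$, so \eqref{eq:L} and \eqref{eq:conn} give
\begin{equation}\label{eq:e3}
\Phi_2(h_0)+\Phi_1(\ell^2|\zeta|^2)=\tfrac14\xi_3^2+O(d).
\end{equation}

The quadratic term in the expansion of $\Phi(G(t))$ at $G_t$ is
\[
t^4\,\Phi_2\big(sh_0+c_0\tau^{-2}s^2\varphi(\zeta)\big)+O(t^5)=t^4\big(s^2\Phi_2(h_0)+O(s^3)\big)+O(t^5),
\]
and the higher terms are $O(t^6)$. Combining Proposition~\ref{prop:first} with \eqref{eq:drift}--\eqref{eq:e3},
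\[
\Phi(G(t))\geq(c-Cs)\,t^3d^2+(c_1s^2-Cs^3)\,t^4-Ct^4d-Ct^5,
\]
where $C$ does not depend on $s\leq1$. Fix $s$ so that $Cs\leq\frac12\min\{c,c_1\}$. Since $Ct^4d\leq\frac c2t^3d^2+C't^5$, we conclude that $\Phi(G(t))\geq\frac14c_1s^2t^4$ for small $t>0$.
\end{proof}

The metrics in Propositions~\ref{prop:theta} and~\ref{prop:second} are within $O(t)$ of $g_0$ in each $C^k$-norm. Taking the better of the two proves part (i) of the Theorem.

\section{Optimality}\label{sec:upper}

\subsection{A normal form}
View a vector field $V$ as a fiberwise linear function on $T^*M$, and put $\D=\D_1+\D_2$. Then $\D V=-\frac12\mathcal L_VG_0$ and $\Phi_1(\D V)=0$. The \emph{degree} of a function on $S^2$ refers to spherical harmonics.

\begin{proposition}\label{prop:normal}
Every variation $h$ can be written, linearly and continuously in the $C^\infty$-topology, as
\[
h=\D V+w+h_A+a_1+a_2+\mathcal R(\Phi_1(h)).
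\]
Here $w=w_1+w_2=u_1(x)|\xi|^2+u_2(y)|\eta|^2$, and $u_1,u_2$ have no terms of degree $1$. The term $a_1$ is $h_\omega$ for divergence-free fields $\omega_\eta$ whose curls $b_\eta$ have only terms of degree $\geq2$, and $a_2$ is of the same type with the factors exchanged. The continuous linear operator $\mathcal R$ commutes with the isometries of each factor.
\end{proposition}

\begin{proof}
Let $\tr_i$ be the trace over the $i$th covector, $\dv_i=\tr_i\D_i$, and $\Delta_i=\tr_i\D_i^2$. Let $\Pi_i$ be the average over the $i$th factor. Operators with different indices commute.

Subtracting $\D V$ changes $h^{11}$ by $\D_1V^{01}+\D_2V^{10}$. By the Hodge decomposition on each factor, we may arrange that $\dv_1h^{11}=\dv_2h^{11}=0$. The choice $V=\D_1f-\D_2f$ gives $\D V=\D_1^2f-\D_2^2f$, with which we make $\tr_1h^{20}$ independent of $x$. The traces of \eqref{eq:L} now read
\[
2\tr_1\Phi_1(h)=\Delta_1h^{02}+\D_2^2\tr_1h^{20},\qquad 2\tr_2\Phi_1(h)=\Delta_2h^{20}+\D_1^2\tr_2h^{02}.
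\]
The first equation determines $(1-\Pi_1)h^{02}$ from $\Phi_1(h)$, and then the second determines $(1-\Pi_2)h^{20}$. Hence $\D_1\D_2h^{11}$ is determined as well.

Expand $h^{11}$ in products of fields $J\nabla f$, with $f$ a spherical harmonic. Those of degree $1$ are the Killing fields. On the part where both degrees are at least $2$, the operator $\D_1\D_2$ has a continuous left inverse. The rest of $h^{11}$ is $h_A+a_1+a_2$.

What remains is the product variation $\Pi_2h^{20}+\Pi_1h^{02}$. On $S^2$, every symmetric tensor is a Lie derivative of the metric plus a conformal variation without terms of degree $1$. This produces $w$.
\end{proof}

\subsection{An algebraic estimate}
The dependence on $\det A$ in the next inequality is what produces the exponent four.

\begin{proposition}\label{prop:alg}
Let $j\geq2$ be even, and let $\eta\mapsto b_\eta$ be a linear map from $\R^3$ to the spherical harmonics of degree $j$. Let $A,C$ be matrices of norm at most $1$, with $C$ symmetric. If
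\[
\|K_{A\eta}\,b_\eta+b_{C\eta\times\eta}\|\leq E\qquad\text{for all unit }\eta,
\]
then $|\det A|\,\|b\|\leq C_0\,j^{C_0}E$, where $C_0$ is a universal constant.
\end{proposition}

\begin{proof}
In this proof, $\lesssim$ and $O(\cdot)$ allow a factor $C_0j^{C_0}$. Up to such factors, all the usual norms on spherical polynomials of degree $\leq j$ agree.

Assume $\det A\neq0$, and let $e_1,e_2,e_3$ be an orthonormal eigenbasis of $C$. Write $Ae_a=N_an_a$, with $|n_a|=1$ and $1\geq N_1\geq N_2\geq N_3>0$. Put $X_a=K_{Ae_a}$, $F_a=b_{e_a}$ and $s_{ab}=|n_a\times n_b|$. For $\{a,b,c\}=\{1,2,3\}$, the hypothesis gives
\begin{equation}\label{eq:sys}
X_aF_a=O(E),\qquad X_aF_b+X_bF_a=\gamma_cF_c+O(E),\qquad|\gamma_c|\leq2.
\end{equation}
By the first equation, $F_a=f_aZ_a+O(E/N_a)$, where $f_a\in\R$ and $Z_a=P_j(\langle n_a,x\rangle)$ is the zonal harmonic with axis $n_a$. Since $|\det A|\leq N_1N_2N_3\,s_{ab}s_{cb}$, it suffices to prove that
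\begin{equation}\label{eq:want}
s_{ab}\,s_{cb}\,|f_b|\lesssim E/(N_1N_2N_3).
\end{equation}

With $n=n_a\times n_b/s_{ab}$, the second equation in \eqref{eq:sys} becomes
\[
s_{ab}\langle n,x\rangle\big(N_bf_aP_j'(\langle n_a,x\rangle)-N_af_bP_j'(\langle n_b,x\rangle)\big)=\gamma_cf_cZ_c+O(E'),
\]
where $E'=E\,(N_a/N_b+N_b/N_a+1/N_c)$. Evaluate this at a point $x\perp n,n_c$. As $j$ is even, $|P_j(0)|\gtrsim1$, and so $|\gamma_cf_c|\lesssim E'$. Hence the left side is $O(E')$. By Bernstein's inequality, it remains $O(E')$ after division by $\langle n,x\rangle$. Applying $K_{n_a}$ then removes the term with $f_a$, and leaves $s_{ab}^2N_af_b\langle n,x\rangle P_j''(\langle n_b,x\rangle)=O(E')$. Since $j\geq2$,
\begin{equation}\label{eq:I}
s_{ab}^2\,|f_b|\lesssim E\Big(\frac1{N_b}+\frac{N_b}{N_a^2}+\frac1{N_aN_c}\Big).
\end{equation}
If $a\neq3$, the right side is $O(E/(N_1N_2N_3))$. This proves \eqref{eq:want} for $b=3$, and also for $b\in\{1,2\}$ provided $s_{12}\geq j^{-2}/10$.

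Now let $\{a,b\}=\{1,2\}$ and $s_{12}<j^{-2}/10$. Apply $X_a$ to the second equation in \eqref{eq:sys}, and eliminate $X_aF_3$ using the equation for the pair $(a,3)$. This gives
\[
(X_a^2-\gamma_3\gamma_b)F_b+\big([X_a,X_b]+\gamma_3X_3\big)F_a=O(E).
\]
Replacing $F_a,F_b$ by their zonal parts creates an error $O(E/N_b)$. Decompose into weights for the rotations about $n_a$. A rotation field sends $Z_a$ to weights $\pm1$, so
\[
(m^2N_a^2+\gamma_3\gamma_b)\,f_b\,Z_b^{(m)}=O(E/N_b),\qquad m=0,2.
\]
By the addition theorem for $P_j$ and the smallness of $s_{12}$, we have $\|Z_b^{(0)}\|\gtrsim1$ and $\|Z_b^{(2)}\|\gtrsim s_{12}^2$. One of the two coefficients has absolute value at least $2N_a^2$. Therefore $s_{12}^2|f_b|\lesssim E/(N_a^2N_b)$. On the other hand, \eqref{eq:I} for the pair $(3,b)$ gives $s_{3b}^2|f_b|\lesssim E/N_3^2$. The product of these two inequalities implies \eqref{eq:want}.
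\end{proof}

\subsection{Setting up the proof of (ii)}
Choose $\theta_0$ so that, at each point, a ball of radius $3\theta_0$ in the Grassmannian contains at most a quarter of the mixed planes, in measure. Suppose that (ii) fails for some $\delta$. Then there are $\varepsilon_i\to0$, $\theta_i\leq\theta_0$, and metrics $g_i$ with
\begin{equation}\label{eq:contra}
\|g_i-g_0\|_{C^i}\leq\varepsilon_i,\qquad\min\sec^{\theta_i}_{g_i}>\varepsilon_i^{-\delta}(\theta_i^2\varepsilon_i^3+\varepsilon_i^4).
\end{equation}
We drop the index $i$. For a sequence of functions or tensors, $O(\rho)$ now refers to every $C^k$-norm, and $O^*(\rho)$ means $O(\varepsilon^{-\gamma}\rho)$ for every $\gamma>0$. By interpolation, a sequence that is $O(1)$ and has $L^1$-norm $O^*(\rho)$, with $\rho\geq\varepsilon^4$, is $O^*(\rho)$.

Apply Proposition~\ref{prop:normal} to $G-G_0$, and pull back by the time $\frac12$ flow of $V$. This removes $\D V$ and creates an error $O(\varepsilon^2)$. Treat the error in the same way, and repeat. After a diffeomorphism that is $O(\varepsilon)$ from the identity, $G=G_0+H$, with
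\[
H=w+h_A+a_1+a_2+r,\qquad r=\mathcal R(\Phi_1(H))+O(\varepsilon^5).
\]
All these terms are $O(\varepsilon)$, and $\Phi_1(H)=\Phi_1(r)$. Distances between planes have changed by a factor less than $2$.

Write $\Phi=\Phi(G)$, and let $\int$ denote the Liouville integral over $Z$. Suppose that one of the minimizing planes at some point has curvature $-m<0$, with $m$ maximal. Then three quarters of the minimizing planes at that point have curvature at least $m$. The areas of the pairs that span them are nearly equal, so
\begin{equation}\label{eq:L1}
\textstyle\int|\Phi|\leq3\int\Phi.
\end{equation}

We also need the interaction of $w$ with the other terms. For the product $G_0+w$, the derivatives of $\xi$ and $\eta$ along the geodesic flows are
\[
\dot\xi=-\tfrac12|\xi|^2\,x\times\nabla u_1,\qquad\dot\eta=-\tfrac12|\eta|^2\,y\times\nabla u_2.
\]
On $Z$, they depend only on $x$ and $y$, respectively. We claim that, on $Z$,
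\begin{align}
2\Phi_2(w,a_1)&=-\D_1\,\alpha(\omega_{\dot\eta}),\label{eq:wa}\\
2\Phi_2(h_A,a_1)&=-\D_1(b_\eta\,\D_1u)-\D_1^2\langle K_{A\eta},\omega_\eta\rangle,\qquad u=\langle A\eta,x\rangle,\label{eq:Aa}\\
\Phi_3(w+h_A)&=\Phi_3(h_A)+\tfrac12K_{A\eta}^2u_1+\tfrac12K_{A^T\xi}^2u_2-\langle\dot\xi,A\dot\eta\rangle,\label{eq:cubic}
\end{align}
and that the analogous formulas hold for $a_2$. Indeed, \eqref{eq:wa} and the last term of \eqref{eq:cubic} follow from \eqref{eq:L}, and \eqref{eq:Aa} follows from \eqref{eq:conn}.

It remains to find the term of \eqref{eq:cubic} that is linear in $w_1$ and quadratic in $A$; the case of $w_2$ is symmetric. By Proposition~\ref{prop:conn}, its value at $(\alpha,\beta)$ depends on $A$ only through $A\eta$. So we may assume that $h_A=2\langle\xi,n_1\rangle\langle\eta,n_2\rangle$. The two factors Poisson commute with each other and with $|\xi|^2$ and $|\eta|^2$. Hence every point of $Z$ lies on a flat of $G_0+h_A$ as in Proposition~\ref{prop:flat}, along which $\partial_bx=K_{A\eta}(x)$ and $A\eta$ is constant. Formula \eqref{eq:first} gives $d\Phi_{G_0+h_A}(w_1)=\frac12K_{A\eta}^2u_1$, as claimed.

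\subsection{Integral estimates}
By \eqref{eq:L}, $\int\Phi_1=0$. So \eqref{eq:L1} gives $\Phi=O^*(\varepsilon^2)$, and hence $r=O^*(\varepsilon^2)$. Let $s$ be the sum of $\varepsilon^2$ and the $L^2$-norms of the curls that define $a_1$ and $a_2$, so that $a_1,a_2=O^*(s)$.

The quadratic form $\int\Phi_2$ is invariant under $\SO(3)\times\SO(3)$, and $w,h_A,a_1,a_2$ lie in different isotypic components. They are thus mutually orthogonal for this form. By \eqref{eq:conn}, $\int\Phi_2(a_1)$ is a positive multiple of $\int(b_\eta^2-\frac12|\nabla b_\eta|^2)$, which is at most $-2\int b_\eta^2$. Using also \eqref{eq:null}, we get
\[
\textstyle0\leq\int\Phi\leq-cs^2+O^*(\varepsilon^3).
\]
It follows that
\begin{equation}\label{eq:crude}
s=O^*(\varepsilon^{3/2}),\qquad\Phi=O^*(\varepsilon^3),\qquad r=O^*(\varepsilon s).
\end{equation}
The last bound holds because $\Phi_2(w+h_A)=0$, so that $\Phi_1(H)=O^*(\varepsilon s)$. The Taylor expansion now reads
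\begin{equation}\label{eq:exp}
\Phi=\Phi_1(r)+\Phi_2(a_1+a_2)+2\Phi_2(w+h_A,\,a_1+a_2)+\Phi_3(w+h_A)+O^*(\varepsilon^2s).
\end{equation}
The last three terms of \eqref{eq:cubic} have integral zero. The integral of $\Phi_3(h_A)$ is an $\SO(3)\times\SO(3)$-invariant cubic polynomial in $A$, hence a multiple of $\det A$. Integrating \eqref{eq:exp} and using \eqref{eq:L1}, we obtain
\begin{equation}\label{eq:fine}
s^2=O^*(D),\qquad\Phi=O^*(D),\qquad\text{where }D:=|\det A|+\varepsilon^4.
\end{equation}

\subsection{The odd part is small}
Let $\Gamma$ be the group generated by the antipodal maps $\iota_1,\iota_2$ of the two factors. Denote $\Gamma$-averages by a superscript $e$, and the remainders by a superscript $o$. The functions $\xi,\eta$ are $\Gamma$-invariant, so $h_A^o=0$. As $\iota_1$ reverses orientation, $a_1^o$ corresponds to the part $b^+_\eta$ of $b_\eta$ of \emph{even} degree.

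\begin{proposition}\label{prop:odd}
We have $a_1^o,a_2^o=O^*(\varepsilon^2)$ and $r^o=O^*(\varepsilon^3)$.
\end{proposition}

\begin{proof}
Given a function $\psi$ on $Z$, take its second Fourier component in the direction of $\alpha$. This is a trace-free symmetric tensor on the first factor, with $\beta$ as a parameter. Let $\mathcal P\psi$ be the curl of its divergence. For a vector field $Y$ on the unit sphere,
\[
\mathcal P\big(\D_1\alpha(Y)\big)=\tfrac12(\Delta+2)\curl Y.
\]
In particular, $\mathcal P$ annihilates Hessians. It also annihilates functions that do not depend on the direction of $\alpha$, and it sends $\iota_1$-invariant functions to functions that are odd in $x$. By \eqref{eq:L}, $\mathcal P\Phi_1(r)=\D_2U$, with $U$ linear in $\beta$.

Apply $\mathcal P$ to \eqref{eq:exp} and take the part that is even in $x$. The terms $\Phi_2(h_A,a_2)$, $\Phi_3(h_A)$ and $K^2_{A^T\xi}u_2$ are $\iota_1$-invariant. The terms $\Phi_2(w,a_2)$, $K_{A\eta}^2u_1$ and $\langle\dot\xi,A\dot\eta\rangle$ do not depend on the direction of $\alpha$. None of these contributes. Moreover, $\curl(b_\eta\nabla u)=K_{A\eta}b_\eta$. So \eqref{eq:wa}, \eqref{eq:Aa} and \eqref{eq:fine} give
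\[
K_{A\eta}\,b^+_\eta+b^+_{\dot\eta}=\D_2U'+O^*(D)
\]
for some $U'$. Average this over the great circles of the second factor, which removes $\D_2U'$, and project onto the harmonics of degree $\leq2$ in $\eta$. The components of $\dot\eta$ are derivatives of $-u_2/2$ along rotation fields, and both operations commute with rotations. Hence they turn $\dot\eta$ into $C\eta\times\eta$, for a symmetric matrix $C=O(\varepsilon)$. Thus
\[
K_{A\eta}\,b^+_\eta+b^+_{C\eta\times\eta}=O^*(D).
\]
Divide $A$ and $C$ by a fixed multiple of $\varepsilon$, and apply Proposition~\ref{prop:alg} in each even degree. The powers of $j$ only cost derivatives, so $|\det A|\,b^+=O^*(\varepsilon^2D)$. If $|\det A|\geq\varepsilon^4$, this gives $b^+=O^*(\varepsilon^2)$. Otherwise, the same bound follows from \eqref{eq:fine}. Hence $a_1^o=O^*(\varepsilon^2)$, and by symmetry $a_2^o=O^*(\varepsilon^2)$.

Now take the $\iota_2$-odd part of \eqref{eq:exp}, denoted by a superscript $-$. By \eqref{eq:crude}, \eqref{eq:wa} and the bound on $a_2^o$,
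\begin{equation}\label{eq:oddpart}
\Phi_1(r)^--\D_1\,\alpha(\omega_{\dot\eta^-})=O^*(\varepsilon^3).
\end{equation}
Applying $\mathcal P$ gives $(\Delta+2)\,b_{\dot\eta^-}=\D_2U''+O^*(\varepsilon^3)$, where $U''$ is a vector field on the second factor, with $x$ as a parameter. The left side does not depend on the direction of $\beta$. So $U''$ is within $O^*(\varepsilon^3)$ of a conformal field, and $\D_2U''$ is within $O^*(\varepsilon^3)$ of a harmonic of degree $1$ in $y$. But the left side has no terms of degree $1$ in $y$, since $u_2$ has none. Therefore $b_{\dot\eta^-}=O^*(\varepsilon^3)$, and \eqref{eq:oddpart} gives $\Phi_1(r)^-=O^*(\varepsilon^3)$. The same holds for $\iota_1$. Since $\mathcal R$ commutes with $\Gamma$, we get $r^o=O^*(\varepsilon^3)$.
\end{proof}

\subsection{Conclusion}
Compare the $\Gamma$-average $\Phi^e$ with the reduced curvature of the $\Gamma$-invariant cometric $G^e=G_0+H^e$. Terms linear in $H^o$ have average zero, so
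\[
\Phi^e-\Phi(G^e)=\big(\Phi_2(H^o)+3\Phi_3(H^e,H^o,H^o)+\Phi_3(H^o)\big)^e+O(\varepsilon^4).
\]
By Proposition~\ref{prop:odd}, \eqref{eq:crude}, and the vanishing of $\Phi$ on products, the expression in parentheses equals
\[
2\Phi_2(w^o,\,a_1^o+a_2^o)+3\Phi_3(h_A+a_1^e+a_2^e,\,w^o,\,w^o)+O^*(\varepsilon^4).
\]
On variations of bidegree $(1,1)$, the operator \eqref{eq:L} is $-\frac12\D_1\D_2$, which is affine in each factor of the cometric $B$. Together with \eqref{eq:null}, this leaves only the terms $\Phi_2(w_2^o,a_1^o)$, $\Phi_2(w_1^o,a_2^o)$ and $\Phi_3(h_A+a_1^e+a_2^e,w_1^o,w_2^o)$. Each of them is odd under both $\iota_1$ and $\iota_2$, so its average vanishes. Thus
\[
\Phi^e=\Phi(G^e)+O^*(\varepsilon^4).
\]
The cometric $G^e$ descends to $\R P^2\times\R P^2$, which has no metric with $\sec>0$ by Synge's Theorem. So $\Phi(G^e)\leq0$ somewhere, and $\min\Phi\leq O^*(\varepsilon^4)$.

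Let $\Phi$ attain its minimum at $z\in Z$. Let $z'$ be obtained from $z$ by rotating $\alpha$ through a fixed large multiple of $\theta$. Decreasing $\theta_0$ if necessary, the minimizing planes at $z$ and $z'$ are at least $2\theta$ apart. As $\Phi=O^*(\varepsilon^3)$ and $d\Phi(z)=0$,
\begin{equation}\label{eq:last}
\Phi(z')\leq\Phi(z)+\theta^2\,O^*(\varepsilon^3).
\end{equation}
For the original metric, these two planes show that $\min\sec^\theta\leq O^*(\theta^2\varepsilon^3+\varepsilon^4)$. This contradicts \eqref{eq:contra}, and completes the proof of the Theorem.

\section{Remarks on the construction}\label{sec:remarks}

\subsection{Analytic deformations}
The path in Proposition~\ref{prop:second} is real-analytic, so it also answers the question in \cite{bq} recalled in the Introduction. By part (ii), no smooth path starting at $g_0$ has $\sec\geq ct^{a}$ for small $t>0$, with $c>0$ and $a<4$.

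\subsection{The quotient $\R P^2\times\R P^2$}
The metrics in Proposition~\ref{prop:theta} are $\Gamma$-invariant. Conversely, for a $\Gamma$-invariant metric, Synge's Theorem gives $\Phi(z)\leq0$ in \eqref{eq:last}. Hence the analogue of $m_k(\varepsilon,\theta)$ for $\R P^2\times\R P^2$ lies between $c\,\theta^2\varepsilon^3$ and $\varepsilon^{-\delta}\theta^2\varepsilon^3$, with the same quantifiers as in the Theorem. The term $\varepsilon^4$ is thus exactly what is gained by breaking the antipodal symmetry.

\subsection{Limits of the result}
The factor $\varepsilon^{-\delta}$ comes from interpolation between $L^1$- and $C^k$-estimates, and we do not know whether it can be removed for a fixed $k$. The upper bound uses $\theta\leq\theta_0$ through \eqref{eq:L1}, so it makes no claim about biorthogonal curvature. We also do not address products of higher-dimensional spheres.

\end{document}
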